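# The rank–crank PDE is complete: all differential and moment relations between ranks and cranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rank–crank PDE of Atkin and Garvan, together with one analogue for each level, generates all algebraic differential equations among the Appell functions. We prove that the rank moments are algebraically independent over the quasimodular forms, as Bringmann, Pandey and van Ittersum expected, and we give the sharp analogue for every $k$-rank. Finally, we show that Dyson's identity and the five identities of Atkin and Garvan generate all linear relations with polynomial coefficients among rank and crank moments.

## 1. Introduction

Let $\tau$ lie in the upper half-plane $\mathbb H$. Put
$$x=2\pi iz,\quad t=2\pi i\tau,\quad \zeta=e^x,\quad q=e^t,\quad \partial=\partial/\partial x,\quad D=\partial/\partial t .$$
Write $\eta=q^{1/24}(q)_\infty$ and $G_k=-B_k/2k+\sum_{n\ge1}\sigma_{k-1}(n)q^n$ for even $k$. The rank and crank generating functions are
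$$R=\sum N(m,n)\zeta^mq^n=\sum_{n\ge0}\frac{q^{n^2}}{(\zeta q)_n(q/\zeta)_n},\qquad C=\sum M(m,n)\zeta^mq^n=\frac{(q)_\infty}{(\zeta q)_\infty(q/\zeta)_\infty}.$$
Their moments are $N_j(n)=\sum_m m^jN(m,n)$ and $M_j(n)=\sum_m m^jM(m,n)$. We use the classical expansion
$$\varphi(x):=\frac{(q)_\infty C}{2\sinh(x/2)}=\frac1x\exp\Big(2\sum_{k\ge2\text{ even}}G_k\frac{x^k}{k!}\Big).\tag{1}$$

### Previous results

The main theorem of Atkin and Garvan [AG] is the rank–crank PDE
$$(6D+\partial^2)\,\frac{q^{-1/24}R}{2\sinh(x/2)}=\frac{2\varphi^3}{\eta}.\tag{2}$$
From it they deduced five identities [AG, Theorem 5.1]. These express $N_4,N_6,N_8,N_{10},N_{14}$ as $\mathbb Q[n]$-linear combinations of crank moments, $N_2$ and $N_{12}$. They found by computation that $N_{12}$ has no identity of the same shape. They also remarked that the derivatives of the crank moment series seem to be linearly independent [AG, §6]. Earlier, Dyson [D] had proved $M_2(n)=2np(n)$.

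Zwegers [Z1] extended (2), which is the case $\ell=3$, to the Appell functions
$$A_\ell=\zeta^{\ell/2}\sum_{n\in\mathbb Z}\frac{(-1)^{\ell n}q^{\ell n(n+1)/2}}{1-\zeta q^n}$$
of every odd level $\ell$. Chan, Dixit and Garvan [CDG] gave another proof. Bringmann, Creutzig and Rolen [BCR] made the coefficients more explicit and found further families.

Bringmann, Pandey and van Ittersum [BPI] defined series $f_2,f_4,\dots$ by replacing $C$ with $R$ and $G_k$ with $f_k$ in (1). Using (2), they showed that $\mathbb Q[G_2,G_4,G_6,f_2,f_4,\dots]$ is closed under $D$. They expected these generators to be free [BPI, §1.2]. Rausch [R] and Jin and Jo [JJ] developed the corresponding theory for Garvan's $k$-ranks.

These works construct relations. Here we determine all of them.

### New results

For $\ell\ge1$ and $a\in\mathbb Z+\ell/2$, put
$$H_\ell=2\ell D+\partial^2,\qquad \vartheta_a=\sum_{n\in\mathbb Z}(-1)^{\ell n}q^{(\ell n+a)^2/2\ell},\qquad e_a=\zeta^aq^{-a^2/2\ell}.$$
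Let $S_\ell=\{\frac12,\frac32,\dots,\frac\ell2-1\}$ for odd $\ell$, and $S_\ell=\{0,1,\dots,\frac\ell2\}$ for even $\ell$. Let $d_\ell=|S_\ell|$.

Since $\vartheta_{-a}=\vartheta_a$ and $\vartheta_{a+\ell}=(-1)^\ell\vartheta_a$, every nonzero $\vartheta_a$ equals, up to sign, one with $a\in S_\ell$. The latter have distinct leading exponents, so their Wronskian is nonzero. Hence there are unique meromorphic functions $\lambda_{\ell,j}(\tau)$, with $\lambda_{\ell,d_\ell}=1$, such that $\sum_{j=0}^{d_\ell}\lambda_{\ell,j}(2\ell D)^j\vartheta_a=0$ for all $a$. Define
$$\mathcal L_\ell=\sum_{j=0}^{d_\ell}\lambda_{\ell,j}H_\ell^j .$$
For odd $\ell$ this is Zwegers's operator, and its coefficients are quasimodular.

Let $\mathcal P$ be the field of all meromorphic functions on $\mathbb C\times\mathbb H$ invariant under $\sigma:x\mapsto x+t$. Set
$$g=\exp\Big(-\frac{x^2}{2t}+\frac{\pi ix}{t}\Big),\qquad K=\mathcal P(x,\zeta^{1/2},g).$$
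As we check in §2, $K$ is closed under $\partial$ and $D$. It contains $z$, $\zeta$, $C$, all elliptic functions and all meromorphic functions of $\tau$.

**Theorem 1.**

(a) *For every $\ell\ge1$,*
$$\mathcal L_\ell A_\ell=\Psi_\ell:=\begin{cases}-(\ell-1)!\,\varphi(x)^\ell,&\ell\text{ odd},\\[2pt] -\tfrac12(\ell+2)!\,\varphi(x)^{\ell+4}/\varphi(2x),&\ell\text{ even}.\end{cases}$$

(b) *The functions $\partial^iH_\ell^jA_\ell$, for $\ell\ge1$, $i\ge0$ and $0\le j<d_\ell$, are algebraically independent over $K$.*

(c) *The ideal of all differential polynomials over $K$ in $Y_1,Y_2,\dots$ that vanish at $Y_\ell=A_\ell$ is generated by the $\mathcal L_\ell Y_\ell-\Psi_\ell$ and their derivatives. In particular, every algebraic PDE for $R$ over $K$, of any order and degree, is a consequence of (2).*

For odd $\ell$, part (a) is Zwegers's theorem, and the even case follows by his method. The main new content is (b) and (c).

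Garvan's $k$-rank numbers [G] are given by
$$\sum_nN^{(k)}(m,n)q^n=\frac1{(q)_\infty}\sum_{n\ge1}(-1)^{n-1}q^{n((2k-1)n-1)/2+|m|n}(1-q^n).$$
Put $R_{k,j}=\sum_{m,n}m^jN^{(k)}(m,n)q^n$, so that $R_{2,j}=\sum_nN_j(n)q^n$ for $j\ge1$. Let $\mathcal B$ be the fraction field of the ring of functions holomorphic on $\mathbb H$ and continuous on $\mathbb H\cup\mathbb R$. It contains $\tau$ and $q$.

**Theorem 2.** *Fix $k\ge2$. The functions*
$$G_2,\ G_4,\ G_6,\qquad D^iR_{k,2j}\quad(0\le i\le k-2,\ j\ge1)$$
*are algebraically independent over $\mathcal B$. The bound $k-2$ is sharp. In particular, $G_2,G_4,G_6,f_2,f_4,\dots$ are algebraically independent, as expected in [BPI].*

**Theorem 3.** *The sequences*
$$p(n),\qquad M_{2j}(n)\ (j\ge2),\qquad N_2(n),\qquad N_{12}(n),\qquad N_{2j}(n)\ (j\ge8)$$
*are linearly independent over $\mathbb C[n]$. Equivalently, the module of $\mathbb C[n]$-linear relations among $p(n)$ and all $M_{2j}(n),N_{2j}(n)$ with $j\ge1$ is free of rank six. A basis consists of Dyson's identity and the five identities of Atkin and Garvan.*

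Since $M_2=2np(n)$, this also proves the independence of crank moments suggested in [AG, §6]. To my knowledge, Theorems 1(b,c), 2 and 3 are new.

## 2. Proof of Theorem 1

### Part (a)

Fix $\ell$ and put $Tf=(-1)^\ell\zeta^{-\ell}q^{-\ell/2}\sigma f$. The chain rule shows that $T$ commutes with $H_\ell$. Shifting the summation index gives
$$TA_\ell-A_\ell=\sum_n(-1)^{\ell n}q^{\ell n^2/2}\,\frac{(\zeta q^n)^{-\ell/2}-(\zeta q^n)^{\ell/2}}{1-\zeta q^n}=\sum_{-\ell/2\le a<\ell/2}\vartheta_ae_a .$$
Since $H_\ell e_a=0$, it follows that
$$(T-1)H_\ell^jA_\ell=\sum_{-\ell/2\le a<\ell/2}\big((2\ell D)^j\vartheta_a\big)e_a.\tag{3}$$
Thus $T$ fixes $\mathcal L_\ell A_\ell$.

The function $\varphi$ has no zeros, and it satisfies $\sigma\varphi=-\zeta q^{1/2}\varphi$ and $\varphi(x+2\pi i)=-\varphi(x)$. So $\varphi^{-\ell}\mathcal L_\ell A_\ell$ is elliptic for the lattice $2\pi i\mathbb Z+t\mathbb Z$ and has no poles off that lattice. As $A_\ell+1/x$ is holomorphic near $x=0$,
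$$\varphi^{-\ell}\mathcal L_\ell A_\ell=-\varphi^{-\ell}\sum_j(2j)!\,\lambda_{\ell,j}\,x^{-2j-1}+O(x^\ell).$$

For odd $\ell$ this has no pole, so it is the constant $-(\ell-1)!$.

For even $\ell$ its leading term is $-(\ell+2)!\,x^{-3}$, so it is a linear combination of $1,\wp,\wp'$. It is odd up to $O(x^2)$, so it is a multiple of $\wp'$. The same holds for $\varphi(x)^4/\varphi(2x)=2x^{-3}+\cdots$. This proves (a).

### The field $K$

The derivations $\partial$ and $D+(x/t)\partial$ commute with $\sigma$, so they preserve $\mathcal P$. Hence $K$ is closed under $\partial$ and $D$. We have $\sigma g=-\zeta^{-1}q^{-1/2}g$. Therefore $\sigma K=K$, and both $g\varphi(x)$ and $g^4\varphi(2x)$ lie in $\mathcal P$. In particular $C,\Psi_\ell\in K$.

The elements $x$, $\omega=\zeta^{1/2}$ and $g$ are algebraically independent over $\mathcal P$. Indeed, given a relation, choose a point $(x_0,\tau)$ where its nonzero coefficients are finite and nonzero. Evaluate the relation at $x_0+nt$ and let $n\to\infty$. The coefficients stay fixed, while $|x|\asymp n$, $|\omega|\asymp|q|^{n/2}$ and $\log|g|\sim n^2|\operatorname{Re}t|/2$. A single monomial dominates, which is a contradiction.

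The next lemma is a standard difference analogue of a theorem of Ostrowski; compare [HS, §3].

**Lemma 4.** *Let $y_1,\dots,y_n$ be meromorphic functions with $\sigma y_i-y_i\in K$. If they are algebraically dependent over $K$, then a nontrivial $\mathcal P$-linear combination of them lies in $K$.*

*Proof.* We may assume that $y_1,\dots,y_{n-1}$ are independent and that $y_n$ is algebraic over $K'=K(y_1,\dots,y_{n-1})$. Let $u\in K'$ be the mean of the roots of its minimal polynomial, and put $b=\sigma y_n-y_n$. The corresponding mean for $\sigma y_n=y_n+b$ equals both $\sigma u$ and $u+b$. Hence $y_n-u\in\mathcal P$.

The derivations $\partial/\partial y_i$ of $K'/K$ commute with $\sigma$ and kill $b$. So $c_i=\partial u/\partial y_i$ lies in $\mathcal P\subset K$. Then $u-\sum c_iy_i\in K$, and therefore $y_n-\sum c_iy_i\in K$. ∎

### Part (b)

By Leibniz's rule it suffices to prove the independence of $y_{\ell ij}=\partial^i(g^\ell H_\ell^jA_\ell)$ for $j<d_\ell$. Since $\sigma(g^\ell f)=g^\ell Tf$, equation (3) gives
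$$(\sigma-1)y_{\ell ij}=g^\ell\sum_{-\ell/2\le a<\ell/2}\big((2\ell D)^j\vartheta_a\big)Q_{\ell ia}(x)\,e_a\in K.$$
Here $Q_{\ell ia}=\partial^i(g^\ell e_a)/(g^\ell e_a)\in\mathcal P[x]$ has degree exactly $i$.

If the $y_{\ell ij}$ are dependent, Lemma 4 gives $f=\sum c_{\ell ij}y_{\ell ij}\in K$ with $c_{\ell ij}\in\mathcal P$ not all zero. Fix an $\ell$ for which some $c_{\ell ij}\ne0$. Expand $f$ as a formal Laurent series in $g$ over $\mathcal P(x,\omega)$, and let $h$ be the coefficient of $g^\ell$. Comparing coefficients of $g^\ell$ in $\sigma f-f$ gives
$$Th-h=\sum_{-\ell/2\le a<\ell/2}p_a(x)e_a,\qquad p_a=\sum_{i,j}c_{\ell ij}\big((2\ell D)^j\vartheta_a\big)Q_{\ell ia}.\tag{4}$$

We claim that $h\in\mathcal P(x)[\omega^{\pm1}]$. Let $B\in\mathcal P(x)[\omega]$ be the monic part of its denominator that is prime to $\omega$, and let $m=\deg B$. By (4), $h$ and $\sigma h$ have the same denominator away from $\omega=0$. So $\sigma B=q^{m/2}B$. The constant term $B_0\in\mathcal P(x)^\times$ then satisfies $\sigma B_0=q^{m/2}B_0$. Comparing leading coefficients in $x$ gives $m=0$, which proves the claim.

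Suppose $h\ne0$, and let $\alpha\le\beta$ be its lowest and highest exponents of $\zeta$. Those of $Th-h$ are $\alpha-\ell$ and $\beta$. Then (4) forces $\alpha\ge\ell/2>\beta$, which is impossible.

So $h=0$ and every $p_a$ vanishes. Take the largest $i$ for which some $c_{\ell ij}\neq0$. The coefficient of $x^i$ in $p_a$ gives
$$\sum_{j<d_\ell}c_{\ell ij}(2\ell D)^j\vartheta_a=0\qquad(a\in S_\ell).$$
This contradicts the nonvanishing of the Wronskian.

### Part (c)

The ring of differential polynomials is the polynomial ring over $K$ in the $\partial^iH_\ell^jY_\ell$. Modulo $\partial^iH_\ell^m(\mathcal L_\ell Y_\ell-\Psi_\ell)$, the variable $\partial^iH_\ell^{m+d_\ell}Y_\ell$ is expressed through variables with smaller exponent of $H_\ell$. So every differential polynomial reduces to one involving only $j<d_\ell$. If it vanishes at $(A_\ell)$, the reduced polynomial is zero by (a) and (b).

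Finally, $R$ and $A_3$ are related by an invertible affine substitution over $K$; see (5) below. This substitution turns the equation for $\ell=3$ into (2). ∎

## 3. Proof of Theorem 2

Let $\ell=2k-1$ and $S=S_\ell$, so that $|S|=k-1$. Put
$$F=A_\ell+\sum_{a\in S}\vartheta_ae_a=\zeta^{1/2}\sum_{n\in\mathbb Z}\frac{(-1)^nq^{n(\ell n+1)/2}}{1-\zeta q^n}.$$
Pairing $n$ with $-n$ and expanding geometric series gives the known formula (compare [CDG, JJ])
$$-2\sinh(x/2)\,F=1+(q)_\infty\sum_{j\ge1}R_{k,2j}\frac{x^{2j}}{(2j)!}.\tag{5}$$
For $k=2$ the right side is $(q)_\infty R$. Write $F=-1/x+\sum_{j\ge0}\alpha_j(\tau)x^{2j+1}$.

The function $(q)_\infty$ is algebraic over $\mathbb C(q,G_4,G_6)$, and its logarithmic derivative lies in $\mathbb C[G_2]$. By (5), it therefore suffices to prove that
$$G_2,\ G_4,\ G_6,\qquad D^i\alpha_j\quad(0\le i\le k-2,\ j\ge0)\tag{6}$$
are algebraically independent over $\mathcal B$. We will show that a relation among them forces a relation among certain Eichler integrals, and that these integrals are independent.

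### Independence of Eichler integrals

We use the following consequence of Schwarz reflection.

**(U)** A function that is holomorphic in the upper or lower half-plane, continuous up to $\mathbb R$, and zero on $\mathbb Q$ vanishes identically.

For $a\in S$, $j\ge0$, $\tau\in\mathbb H$ and $\operatorname{Im}w\le0$, define
$$I_{a,j}(\tau,w)=\int_w^{w-i\infty}\vartheta_a(-s)\,(\tau-s)^{-3/2-j}\,ds .$$
Uniformly in $\operatorname{Re}s$, the function $\vartheta_a(-s)$ is $O(|\operatorname{Im}s|^{-1/2})$ and decays exponentially as $\operatorname{Im}s\to-\infty$. So $I_{a,j}$ is holomorphic in $\tau$, holomorphic in $\operatorname{Im}w<0$, and continuous up to real $w$. It tends to $0$ as $\operatorname{Im}w\to-\infty$.

**Lemma 5.** *For fixed $\tau$, the functions $w\mapsto I_{a,j}(\tau,w)$ are algebraically independent over $\mathbb C(w)$.*

*Proof.* First suppose that
$$v_0(w)=\sum_{a\in S}v_a(w)\vartheta_a(-w),\tag{7}$$
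where $v_0$ and the $v_a$ are holomorphic in the lower half-plane and continuous up to $\mathbb R$. We show that they all vanish.

The vector $\Theta=(\vartheta_a)_{a\in S}$ has period $8\ell$. For $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ it satisfies $\Theta(\gamma s)=(cs+d)^{1/2}U_\gamma\Theta(s)$, with $U_\gamma$ a constant invertible matrix [Z1, §2]. Take $c\ne0$ and put $-w=\gamma(s+8\ell n)$ in (7). Divide by $(c(s+8\ell n)+d)^{1/2}$ and let $n\to\infty$. This gives
$$\big(v_a(-\gamma\infty)\big)_{a\in S}\cdot U_\gamma\Theta(s)=0\qquad(s\in\mathbb H).$$
The components of $\Theta$ are linearly independent, so each $v_a$ vanishes on $\mathbb Q$. By (U), $v_a=0$, and then $v_0=0$.

Now put $u=\tau-w$ and fix $J$. Let $\mathfrak a\subset\mathbb C[u^{\pm1}][X_{a,j}:j\le J]$ be the ideal of polynomials that vanish at $X_{a,j}=I_{a,j}$. Consider the derivations
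$$E=u\frac{\partial}{\partial u},\qquad V_a=\sum_{j\le J}u^{-j}\frac{\partial}{\partial X_{a,j}}.$$
For $P\in\mathfrak a$, differentiating $P(u,I)=0$ in $w$ gives
$$u^{1/2}(EP)(u,I)+\sum_a\vartheta_a(-w)\,(V_aP)(u,I)=0.$$
This has the form (7). Hence $E$ and every $V_a$ preserve $\mathfrak a$.

So do the commutators $(\operatorname{ad}E)^mV_a=\sum_j(-j)^mu^{-j}\,\partial/\partial X_{a,j}$. By Vandermonde's determinant, every $\partial/\partial X_{a,j}$ preserves $\mathfrak a$. A nonzero element of $\mathfrak a$ of least degree in $X$ would thus lie in $\mathbb C[u^{\pm1}]$, which is absurd. ∎

### The modular transformation law

With $\nu$ running over $\mathbb Z+\frac12$, put
$$\theta(z;\tau)=\sum_\nu q^{\nu^2/2}e^{2\pi i\nu(z+1/2)},$$
$$\mathsf R(z;\tau)=\sum_\nu\Big(\operatorname{sgn}\nu-\operatorname{erf}\Big(\big(\nu+\tfrac{\operatorname{Im}z}{\operatorname{Im}\tau}\big)\sqrt{2\pi\operatorname{Im}\tau}\Big)\Big)(-1)^{\nu-1/2}q^{-\nu^2/2}e^{-2\pi i\nu z}.$$
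Zwegers [Z2, Theorem 4] proved that
$$\widehat A=A_\ell+\frac i2\sum_{m=0}^{\ell-1}\zeta^m\,\theta(m\tau;\ell\tau)\,\mathsf R(\ell z-m\tau;\ell\tau)$$
satisfies, for all $\gamma\in\mathrm{SL}_2(\mathbb Z)$,
$$\widehat A\Big(\frac x{c\tau+d},\gamma\tau\Big)=(c\tau+d)\exp\Big(\frac{i\ell cx^2}{4\pi(c\tau+d)}\Big)\widehat A(x,\tau).\tag{8}$$
This specialization is also stated in [R, (2.7)–(2.10)].

Use $\theta(m\tau;\ell\tau)=-iq^{-m^2/2\ell}\vartheta_{m-\ell/2}$ and substitute $a=m-\ell\nu$. With $b=2\pi\operatorname{Im}\tau/\ell$, we get
$$\widehat A=F-\frac12\sum_{a\in\mathbb Z+1/2}\Big(\operatorname{sgn}a-\operatorname{erf}\Big(a\sqrt b+\frac{x+\bar x}{2\sqrt b}\Big)\Big)\vartheta_ae_a .$$

As in [BPI, JJ], expand in $x$ and $\bar x$ and set $\bar x=0$. This preserves (8). Differentiation in $b$ shows that
$$\Big(\operatorname{sgn}a-\operatorname{erf}\Big(a\sqrt b+\frac x{2\sqrt b}\Big)\Big)e^{ax}=\frac1{\sqrt\pi}\int_b^\infty e^{-a^2\beta-x^2/4\beta}\Big(\frac a{\beta^{1/2}}-\frac x{2\beta^{3/2}}\Big)d\beta .$$
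The terms $a/\beta^{1/2}$ cancel between $a$ and $-a$. Substitute $\beta=\pi(\tau-s)/(i\ell)$ and group the $a$ modulo $\ell$. The resulting series is $\widehat F(x;\tau,\bar\tau)$, where
$$\widehat F(x;\tau,w)=F+\kappa x\sum_{a\in S}\vartheta_a(\tau)\int_w^{w-i\infty}\frac{\vartheta_a(-s)}{(\tau-s)^{3/2}}\exp\Big(\frac{-i\ell x^2}{4\pi(\tau-s)}\Big)ds$$
and $\kappa\neq0$ is a constant. Thus the coefficient of $x^{2j+1}$ in $\widehat F$ is
$$\alpha_j+\kappa_j\sum_{a\in S}\vartheta_a(\tau)I_{a,j}(\tau,w),$$
with constants $\kappa_j\ne0$.

A holomorphic identity in $(\tau,w)$ that holds for $w=\bar\tau$ holds everywhere. So (8) holds coefficientwise for $\widehat F$, with $\gamma$ acting on both $\tau$ and $w$. For $c\neq0$, let $w\to-d/c$ vertically. Then $\operatorname{Im}\gamma w\to-\infty$, and we obtain
$$F\Big(\frac x{c\tau+d},\gamma\tau\Big)=(c\tau+d)\exp\Big(\frac{i\ell x^2}{4\pi(\tau-w)}\Big)\widehat F(x;\tau,w)\qquad\text{at }w=-d/c.\tag{9}$$

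Call $f^*(\tau,w)$ a *companion of weight $m$* of $f$ if
$$f(\gamma\tau)=(c\tau+d)^mf^*(\tau,-d/c)\qquad\text{whenever }c\ne0.$$
In that case $Df$ has the companion $Df^*+mf^*/(2\pi i(\tau-w))$, of weight $m+2$.

The forms $G_4$ and $G_6$ are their own companions, and $G_2^*=G_2+i/(4\pi(\tau-w))$. Equation (9) provides a companion of weight $2j+2$ for $\alpha_j$, and hence companions for all $D^i\alpha_j$.

Put $Z_{i,j}=\sum_a(D^i\vartheta_a)(\tau)I_{a,j}$. Then $DZ_{i,j}=Z_{i+1,j}+\text{const}\cdot Z_{i,j+1}$. By induction on $i$,
$$(D^i\alpha_j)^*=\kappa_jZ_{i,j}+\big(\text{a combination of $1$ and the $Z_{i',j'}$ with }(i',j')<(i,j)\big).$$
The order is lexicographic, and the coefficients are holomorphic in $\tau$ and polynomial in $1/(\tau-w)$.

Fix a point $\tau$ where the Wronskian of $\Theta$ is nonzero. Then the $Z_{i,j}$ with $i\le k-2$ are linearly independent linear forms in the $I_{a,j}$. Also, $G_2^*$ generates $\mathbb C(w)$. Lemma 5 therefore gives:

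**(∗)** For such $\tau$, the functions $G_2^*$ and $(D^i\alpha_j)^*$ of $w$, with $i\le k-2$ and $j\ge0$, are algebraically independent over $\mathbb C$.

### Conclusion

Suppose $\sum_\mu b_\mu(\tau)\mathbf f(\tau)^\mu=0$, where the $\mathbf f^\mu$ are distinct monomials in the functions (6). After clearing denominators, the $b_\mu$ are nonzero, holomorphic, and continuous up to $\mathbb R$. Let $W$ be the largest weight of a monomial that occurs. By (U), there is $\tau_0\in\mathbb Q$ such that
$$P(X)=\sum_{\operatorname{wt}\mu=W}b_\mu(\tau_0)X^\mu\ne0 .$$

Given $w\in\mathbb Q$, choose $\gamma',\gamma''\in\mathrm{SL}_2(\mathbb Z)$ with $\gamma'\infty=\tau_0$ and $\gamma''\infty=w$. Put $\gamma_n=\gamma'\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)\gamma''^{-1}$, with bottom row $(c_n,d_n)$. For fixed $\tau$, as $n\to\infty$,
$$\gamma_n\tau\to\tau_0,\qquad -\frac{d_n}{c_n}=\gamma_n^{-1}\infty\to w,\qquad |c_n\tau+d_n|^2=\frac{\operatorname{Im}\tau}{\operatorname{Im}\gamma_n\tau}\to\infty .$$
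Evaluate the relation at $\gamma_n\tau$, divide by $(c_n\tau+d_n)^W$, and pass to the limit. This gives $P(\mathbf f^*(\tau,w))=0$ for all $w\in\mathbb Q$. By (U), the same holds for all $w$ in the lower half-plane.

Since $G_4$ and $G_6$ are algebraically independent, we can choose $\tau$ so that the Wronskian is nonzero and $P$ stays nonzero after substituting the numbers $G_4(\tau),G_6(\tau)$. This contradicts (∗), and independence follows.

For sharpness, $\mathcal L_\ell$ kills each $\vartheta_ae_a$, so $\mathcal L_\ell F=\Psi_\ell$. The coefficient of $x^{2j+1}$ in this equation expresses $D^{k-1}\alpha_j$ through the functions (6).

Finally, for $k=2$ we have $-xF=\exp(2\sum_m f_mx^m/m!)$. So the $f_{2j+2}$ and the $\alpha_j$ are related by an invertible triangular polynomial substitution. ∎

## 4. Proof of Theorem 3

Identify a sequence $y(n)$ with $\sum_{n\ge0} y(n)q^{n-1/24}$. Multiplication by $n$ becomes $D+\frac1{24}$, so we work over $\mathbb C[D]$. Put $s=2\sinh(x/2)$ and write
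$$\frac{q^{-1/24}C}{s}=\sum_{j\ge0}c_jx^{2j-1},\qquad\frac{q^{-1/24}R}{s}=\sum_{j\ge0}r_jx^{2j-1},\qquad\frac{\varphi^3}\eta=\sum_{j\ge0}b_jx^{2j-3}.$$
Terms with negative index are zero. Equation (2) reads
$$(2j-1)(2j-2)r_j+6Dr_{j-1}=2b_j.\tag{10}$$

### Reduction to two modular forms in each weight

Let $V=\eta^{-1}\mathbb C[G_2,G_4,G_6]$, graded by weights in $2\mathbb Z-\frac12$, and let $\mathfrak d=\partial/\partial G_2$. By (1), the elements $c_j,b_j$ lie in $V$ and have weight $2j-\frac12$. They satisfy $\mathfrak dc_j=c_{j-1}$ and $\mathfrak db_j=3b_{j-1}$.

Ramanujan's differential equations and $D\eta^{-1}=G_2\eta^{-1}$ give $[\mathfrak d,D]f=-2wf$ for $f\in V$ of weight $w$. Hence
$$\mathfrak dD^mf=D^m\mathfrak df-2m(w+m-1)D^{m-1}f.\tag{11}$$

It follows that elements of $\ker\mathfrak d$ that are linearly independent over $\mathbb C$ remain so over $\mathbb C[D]$. Indeed, apply $\mathfrak d^M$ to a homogeneous relation $\sum_{m\le M}D^my_m=0$ with $y_m\in\ker\mathfrak d$. The weights are not integers, so by (11) the result is a nonzero multiple of $y_M$. Thus $y_M=0$.

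Following Eichler and Zagier [EZ, §3], define for $k\ge0$
$$a_m=\frac1{m!\prod_{i=1}^m(4k-3-2i)},\qquad \xi_k=\sum_{m=0}^ka_mD^mc_{k-m},\qquad\rho_k=\sum_{m=0}^ka_m(3D)^mr_{k-m}.$$
We have $a_{m-1}=m(4k-3-2m)a_m$, so (11) gives $\xi_k\in\ker\mathfrak d$. Next, (10) and the identity
$$(2k-2m-1)(2k-2m-2)+2m(4k-3-2m)=(2k-1)(2k-2)$$
give
$$(2k-1)(k-1)\rho_k=\sum_{m=0}^ka_m(3D)^mb_{k-m}.$$
By (11) again, $\rho_k\in\ker\mathfrak d\subset V$ for $k\ge2$.

Thus $\eta\xi_k$ and $\eta\rho_k$ are modular forms of weight $2k$ for $k\ge2$. For $k=2,3,4,5,7$ the space of such forms is one-dimensional, which accounts for the Atkin–Garvan identities. We must show that the two forms are never proportional in the other weights.

**Proposition 6.** *We have $\xi_k\ne0$ for $k\ne1$. For $k=6$ and every $k\ge8$, the series $\xi_k$ and $\rho_k$ are linearly independent.*

*Deduction of Theorem 3.* By (10), for $j\ge1$ the series $r_j$ is congruent modulo $V$ to a nonzero multiple of $D^{j-1}r_1$. By Theorem 2, the series $r_1,r_2,\dots$ are linearly independent modulo $V$. So no nonzero element of $\mathbb C[D]$ maps $r_1$ into $V$.

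Fix $J\ge8$. By Proposition 6 and the remarks above, the $2J-5$ elements
$$r_1,\qquad\xi_0,\xi_2,\xi_3,\dots,\xi_J,\qquad\rho_6,\rho_8,\rho_9,\dots,\rho_J$$
are independent over $\mathbb C[D]$. They lie in the module generated by the $2J+1$ sequences $p,M_2,\dots,M_{2J},N_2,\dots,N_{2J}$.

The six known identities eliminate $M_2,N_4,N_6,N_8,N_{10},N_{14}$. The remaining $2J-5$ sequences generate a module of rank at least $2J-5$, so they are independent. As $J$ is arbitrary, the theorem follows. ∎

### Proof of Proposition 6

We compare the first two Fourier coefficients, using
$$\frac Cs=\frac1s+\Big(\frac1s+s\Big)q+O(q^2),\qquad\frac Rs=\frac1s+\frac qs+O(q^2).$$
The coefficients of $x^{2j-1}$ in $1/s$ and in $s$ are, respectively,
$$\frac{L_j}{4^j(2j)!}=\frac{2(-1)^j\mu_j}{(2\pi)^{2j}}\qquad\text{and}\qquad\frac{8j}{4^j(2j)!}.\tag{12}$$
Here $L_j=(2-4^j)B_{2j}$, $\mu_0=\frac12$, and $\mu_j=\sum_{n\ge1}(-1)^{n-1}n^{-2j}$ for $j\ge1$. Note that $0<1-\mu_j<4^{-j}$.

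Put $y_0=23\pi^2/6$, so that $37<y_0<38$, and define
$$U(y)=\sum_{m=0}^ka_m\mu_{k-m}(-y)^m,\qquad U_1=(-1)^k\sum_{j=1}^ka_{k-j}y_0^{k-j}\frac{2\pi^{2j}}{(2j-1)!}.$$
Up to the common factor $2(-1)^k(2\pi)^{-2k}$, the first two coefficients are
$$\xi_k:\ \big(U(-\pi^2/6),\ U(y_0)+U_1\big),\qquad\rho_k:\ \big(U(-\pi^2/2),\ U(3y_0)\big).\tag{13}$$
For $k\ge2$ the numbers $a_0,\dots,a_k$ are positive, so
$$U(-\pi^2/2)>U(-\pi^2/6)>0.\tag{14}$$
Together with $\xi_0=1/\eta$, this proves the first assertion.

**The case $k\ge13$.** For $m\le k+1$, pair the factors $i$ and $m+1-i$ in the product defining $a_m$. Each pair has product at least $(4k-5)(2k-5)\ge47\cdot21>31^2$. Hence $0<a_m\le31^{-m}/m!$.

Let $X_\nu$ be a random variable with density $u^{\nu-1}e^{-u}/\Gamma(\nu)$ on $u>0$, and take $\nu=2k-\frac32$. Then $a_m=\mathbb E[(2X_\nu)^{-m}]/m!$ for $m\le k+1$. Put $\Phi(y)=\mathbb E[e^{-y/(2X_\nu)}]$. Taylor's theorem for the exponential gives, for $y>0$,
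$$|U(y)-\Phi(y)|\le\sum_{m=0}^{k+1}4^{m-k}a_my^m\le4^{-k}e^{4y/31}.$$
We also have $2\pi^{2j}/(2j-1)!\le4^{-j}\cdot4\pi\sinh2\pi<3400\cdot4^{-j}$. Therefore $|U_1|\le3400\cdot4^{-k}e^{4y_0/31}$.

Both $e^{456/31}$ and $3401e^{152/31}$ are less than $4^{11}$. With $\varepsilon=4^{11-k}$, it follows that
$$|U(3y_0)-\Phi(3y_0)|<\varepsilon,\qquad|U(y_0)+U_1-\Phi(y_0)|<\varepsilon.$$

Now use $e^{-u}-e^{-3u}\ge2ue^{-2u}$ for $u\ge0$, followed by Jensen's inequality:
$$\Phi(y_0)-\Phi(3y_0)\ge\frac{y_0}{\nu-1}\,\mathbb E\big[e^{-y_0/X_{\nu-1}}\big]\ge\frac{y_0}{\nu-1}e^{-y_0/(\nu-2)}>\frac{37}{2k}e^{-38/22.5}>\frac3k>2\varepsilon .$$
Thus $U(y_0)+U_1>\Phi(3y_0)+\varepsilon>\max\{0,U(3y_0)\}$. By (14), the two vectors in (13) are independent.

**The cases $k=6,8,9,10,11,12$.** Let $(a)^{\overline j}=a(a+1)\cdots(a+j-1)$, and put
$$h_j=(-1)^j\frac{(-k)^{\overline j}\,(k-\frac32)^{\overline j}}{j!\,(\frac12)^{\overline j}}.$$
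Then $a_{k-j}=a_kh_j(2j)!/2^j$ for $j\le k$, and $h_j=0$ for $j>k$. Define
$$u_0=\sum_j h_jL_j(-1)^j,\qquad u_1=\sum_j h_jL_j\,23^{-j},$$
$$v_0=\sum_j h_jL_j(-3)^j,\qquad v_1=\sum_j h_j(L_j+8j)(3/23)^j .$$
By (12), the first two coefficients of $\rho_k$ are $a_k(-\frac18)^ku_0$ and $a_k(\frac{23}8)^ku_1$. Those of $\xi_k$ are $a_k(-\frac1{24})^kv_0$ and $a_k(\frac{23}{24})^kv_1$. So it suffices to show that $\delta_k=u_0v_1-u_1v_0$ is nonzero.

All terms are $37$-integral for $j\le12$. Modulo $37$ we have
$$(L_0,\dots,L_{10})\equiv(1,12,-2,-5,6,-18,-1,-8,-6,-18,16),$$
and the sums take the following values.

| $k$ | $h_0,\dots,h_k$ | $u_0$ | $u_1$ | $v_0$ | $v_1$ | $\delta_k$ |
|---|---|---|---|---|---|---|
| 6 | $1,17,14,14,4,17,-8$ | 29 | 0 | 22 | 2 | 21 |
| 8 | $1,-7,7,18,-5,3,-12,-7,16$ | 8 | 26 | 12 | 6 | 32 |
| 9 | $1,-13,-11,11,-6,-3,-18,10,11,9$ | 5 | 25 | 8 | 1 | 27 |
| 10 | $1,-15,-2,-15,-3,-10,-7,11,15,13,17$ | 16 | 28 | 6 | 28 | 21 |

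For $j\le12$, $h_j$ is a polynomial in $k$ with $37$-integral coefficients. It is invariant under $k\mapsto\frac32-k$, and $\frac32\equiv20\pmod{37}$. Hence $\delta_{11}\equiv\delta_9$ and $\delta_{12}\equiv\delta_8\pmod{37}$. All six determinants are therefore nonzero. ∎
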